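\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem*{mainthm}{Main theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Af}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DA}{\mathcal{DA}}
\newcommand{\Mod}{\mathcal{M}\mathrm{od}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\KN}{\mathrm{KN}}
\newcommand{\RB}{\mathrm{R}_{\mathrm{B}}}
\newcommand{\RdR}{\mathrm{R}_{\mathrm{dR}}}
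\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\Pm}[2]{{}_{#1}\mathrm{P}^m_{#2}U}
\newcommand{\Baar}[2]{{}_{#1}\mathrm{Bar}_{#2}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Map}{Map}

\title{Motivic tangential basepoints without logarithmic motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using logarithmic motives, S.~Tur-Dorvault constructed motivic path spaces at
tangential basepoints for every smooth variety with a simple normal crossings
divisor, and computed their realizations and periods. We give a short proof of
this theorem which involves only motives of smooth schemes. The punctured
neighbourhood of a point is described by a colimit over the smooth schemes whose
fibre at that point is an affine space. Purity and a scaling argument identify
this colimit with the motive of a torus. Realization functors preserve the
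colimit, so one lemma gives the Betti realization, the de Rham realization and
their comparison. The period formula then reduces to integration by parts on an
interval.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $U$ be a smooth variety over a subfield of $\C$. P.~Deligne and
A.~B.~Goncharov \cite{DG} showed that the functions on the prounipotent torsor
of paths between two rational points of $U$ form the degree zero Betti
cohomology of a motive. For the tangential basepoints of \cite{De89} they
obtained a motive in special cases, by an indirect argument. The general case
was settled by S.~Tur-Dorvault \cite{TD}, using the logarithmic motives of
F.~Binda, D.~Park and P.~A.~{\O}stv{\ae}r.

The purpose of this article is to give a simpler proof of the main theorem of
\cite{TD}. Write $\DA(k,\Lambda)$ for the stable $\infty$-category of motives
over a field $k$ with coefficients in a commutative ring $\Lambda$, and $\RB$,
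$\RdR$ for the classical realization functors.

\begin{mainthm}[Theorems \ref{groupoid}, \ref{betti}, \ref{derham} and
\ref{periods}]
Let $k$ be any field, $X$ a smooth $k$-scheme of finite type, $D$ a simple
normal crossings divisor on $X$, and $U=X\setminus D$. To tangential basepoints
$\bx,\by$ of $(X,D)$ one can attach a commutative algebra $\Pm{\bx}{\by}$ in
$\DA(k,\Lambda)$, functorial in $(X,D,\bx,\by)$, with the following properties.
\begin{itemize}
\item As $\bx$ and $\by$ vary, these algebras form a homotopy Hopf algebroid,
the structure dual to a groupoid.
\item For $k\subset\C$ and $\Lambda=\Q$, there is a natural isomorphism
\[
\mathrm{H}^0(\RB\,\Pm{\bx}{\by})\simeq
\cO\big(\pi_1^{\mathrm{un}}(U(\C),\bx,\by)\big).
\]
\item For $k$ of characteristic $0$ and $\Lambda=k$, there is a natural
equivalence
\[
\RdR\,\Pm{\bx}{\by}\simeq\Baar{\bx}{\by}\,\RG\big(X,\Omega_X(\log D)\big).
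\]
\item For $k\subset\C$, the Betti--de Rham comparison isomorphism on
$\mathrm{H}^0$ is given, under these identifications, by regularized iterated
integrals of logarithmic $1$-forms.
\end{itemize}
\end{mainthm}

\subsection{Ordinary basepoints}

The cohomological motive $h(U)$ is a commutative algebra, and a rational point
of $U$ gives an augmentation $h(U)\to\Lambda$. The path space between two
points is the bar construction $\Lambda\otimes_{h(U)}\Lambda$. This description
goes back to Z.~Wojtkowiak \cite{Wo} and to \cite{DG}; for its homotopical form
see \cite{DCS,Iw}. The problem is therefore to attach an augmentation to a
tangential basepoint, and to identify its two realizations in a way that is
compatible with the comparison isomorphism.

\subsection{Tangential basepoints}

Suppose that $r$ components of $D$ pass through a point $x$. Topologically, a
small punctured neighbourhood of $x$ is a torus of rank $r$, and a tangential
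basepoint selects a point of this torus. Zariski or \'etale neighbourhoods are
not small enough to show this motivically. We therefore allow as a
neighbourhood any smooth scheme whose fibre over the point is an affine space.
We call these \emph{tubes}. The category of tubes is stable under the rescaling
$z\mapsto sz$ of local coordinates, with $s$ as a new variable. This is what
forces the colimit of the motives of punctured tubes to be $h(\Gm^r)$.

\subsection{Content of the paper}

In section \ref{sec-frames} we turn a tangential basepoint into a rational
point of a scheme $F$ smooth over $\Af^r$. In section \ref{sec-tubes} we compute
the colimit $\mathrm{N}(F)$ over tubes (theorem \ref{key}) and obtain the
augmentation
\[
h(U)\longrightarrow\mathrm{N}(F)\xleftarrow{\ \sim\ }h(\Gm^r)
\xrightarrow{\ 1^*\ }\Lambda .
\]
The groupoid structure follows from the Yoneda lemma in section
\ref{sec-groupoid}. In section \ref{sec-real} we show that any natural rule for
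restricting cohomology classes to the fibre over $0\in\Af^r$, suitably
normalized, computes the realization of this augmentation (lemma
\ref{recognition}). The last three assertions follow by applying this to the
rule ``$\log t=0$''.

\subsection{Remarks and relations with other works}

The statement of the theorem is due to Tur-Dorvault, and the shape of the zigzag
above, which imitates Deligne's topological construction, is also found in
\cite{TD}. The proof there uses the six operations and cdh descent for
logarithmic motives, constructs logarithmic realization functors, and computes
periods with semi-simplicial manifolds with log corners. None of this is needed
here, and we use no result of \cite{TD}. Our motivic input is homotopy
invariance, the purity theorem of Morel and Voevodsky, and the existence of the
classical realizations. Like \cite{TD}, we use the theorem of Chen and Beilinson
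for ordinary basepoints. The theorem does not require an equivalence between our
algebras and those of \cite{TD}, and we do not prove one.

The closest antecedent of our method is M.~Levine's theory of motivic tubular
neighbourhoods \cite{Le}. Levine henselizes $X\times\Delta^\bullet$, computes
the result by a scaling homotopy and purity, and deduces tangential basepoints
for certain mixed Tate motives. Compatibility with realizations is left open in
\cite{Le}. Theorem \ref{key} is a variant of Levine's computation and has the
same two ingredients. The difference is the indexing category, which treats all
the components of $D$ at once and makes the algebra structure and the
realizations immediate. One may think of $\mathrm{N}(F)$ as a stalk of
$j_*\Lambda$, as in J.~Ayoub's theory of nearby cycles \cite{Ay07}, but we do
not use this interpretation.

On the analytic side, we take from C.~Dupont, E.~Panzer and B.~Pym \cite{DPP}
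the complex of logarithmic forms, its regularized restriction maps, and the idea
that Stokes' formula determines regularized integrals. Chen's theorem with
tangential basepoints on a curve is treated in \cite{BGF}.

\subsection*{Notations and conventions}

Schemes are of finite type over $k$. A \emph{pair} $(Y,E)$ is a smooth scheme
with a simple normal crossings divisor; in particular the intersections of
components of $E$ are smooth over $k$. A morphism of pairs
$f\colon(Y,E)\to(Y',E')$ is a morphism of schemes with $f^{-1}(E')\subset E$.
All algebras are commutative algebras in the $\infty$-categorical sense. For
augmentations $a,b$ of an algebra $A$ we put
$\Baar{a}{b}A=\mathbf{1}_b\otimes_A\mathbf{1}_a$. This is the pushout of $a$ and
$b$ in algebras.

For $Y$ smooth, $h(Y)=\underline{\mathrm{Hom}}(M(Y),\Lambda)$ is an algebra in
$\DA(k,\Lambda)$, contravariant in $Y$. We use two of its properties.
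\begin{itemize}
\item \emph{Homotopy invariance.} The map $h(Y)\to h(Y\times\Af^1)$ is an
equivalence.
\item \emph{Purity} \cite[\S3, Theorem 2.23]{MV}. If $Y\to\Af^1$ is smooth with
fibre $Z$ over $0$, there is a fibre sequence
\[
h(Z)(-1)[-2]\longrightarrow h(Y)\longrightarrow h(Y\setminus Z).
\]
It is functorial in the smooth $\Af^1$-scheme $Y$. Indeed, it is obtained from
the deformation to the normal bundle of $Z$, which is a functor of $Y$, and this
bundle is trivialized by the coordinate of $\Af^1$.
\end{itemize}

\section{Tangential basepoints as rational points}\label{sec-frames}

In this section we pass to a torsor over $X$ on which the components of $D$ have
canonical equations, and on which tangential basepoints become rational points.

\subsection{Framed schemes}

\begin{defi}
A \textbf{framed scheme} is a smooth morphism
$t=(t_1,\dots,t_r)\colon V\to\Af^r$, with $r\geq0$. A morphism of framed schemes
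is a commutative square in which the map $\Af^r\to\Af^{r'}$ is given by
nonconstant monomials with coefficient $1$. We put
\[
V^*=t^{-1}(\Gm^r),\qquad V_0=t^{-1}(0).
\]
A \textbf{pointed framed scheme} is a framed scheme $F$ with a point
$p\in F_0(k)$.
\end{defi}

Both $V^*$ and $V_0$ are smooth and functorial in $V$. We also regard $V$ as the
pair $(V,\{t_1\cdots t_r=0\})$.

\subsection{The torsor of frames}

Let $(X,D)$ be a pair, let $x\in X(k)$, and let $D_1,\dots,D_r$ be the
components of $D$ through $x$, with local equations $z_1,\dots,z_r$.

\begin{defi}
A \textbf{tangential basepoint} at $x$ is a datum $\bx=(x,v)$, where $v$ is a
vector of the normal space $\bigoplus_i\mathrm{T}_xX/\mathrm{T}_xD_i$ whose
coordinates $v_i=dz_i(v)$ are all nonzero.
\end{defi}

Let $f\colon(X,D)\to(X',D')$ be a morphism of pairs and $x'=f(x)$. Near $x$ we
have $f^*z'_j=c_j\prod_iz_i^{a_{ij}}$ with $c_j$ a unit. As in \cite{TD}, we put
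$f(\bx)=(x',v')$, where $v'_j=c_j(x)\prod_iv_i^{a_{ij}}$.

\begin{lem}\label{frames}
One can attach functorially to $(X,D,\bx)$ a pointed framed scheme $(F,p)$ and a
morphism of pairs $\pi\colon F\to X$, such that $\pi(p)=x$ and, near $p$,
\begin{equation}\label{zut}
\pi^*z_i=u_it_i,\qquad\text{where $u_i$ is a unit and }u_i(p)=v_i .
\end{equation}
\end{lem}

\begin{proof}
Remove from $X$ the components of $D$ that miss $x$. Over the remaining open
set, let $F$ be the $\Gm^r$-torsor of tuples $(e_1,\dots,e_r)$, where $e_i$ is a
basis of $\cO(D_i)$. Write the canonical section $1$ of $\cO(D_i)$ as $t_ie_i$.
In local equations $e_i=u_iz_i^{-1}$, so $F$ is locally $X\times\Gm^r$ with
$t_i=z_i/u_i$. The $dt_i$ are everywhere independent because $D$ has normal
crossings. Hence $t$ is smooth. The fibre of $\cO(D_i)$ at $x$ is canonically
$\mathrm{T}_xX/\mathrm{T}_xD_i$, with $z_i^{-1}$ corresponding to
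$\partial/\partial z_i$. Thus $v$ is a point $p$ of $F$ above $x$, and
\eqref{zut} holds.

Let $f$ be as above. The inverse image of a component of $D'$ missing $x'$ is a
union of components of $D$ missing $x$, so $f$ respects the open sets just
chosen. On these $f^*D'_j=\sum_ia_{ij}D_i$. The formula
$e'_j=\bigotimes_ie_i^{\otimes a_{ij}}$ defines a map $F\to F'$, compatible with
composition, under which $t'_j=\prod_it_i^{a_{ij}}$ and
$u'_j=c_j\prod_iu_i^{a_{ij}}$. It therefore sends $p$ to $p'$.
\end{proof}

\section{Tubes and motivic tangential basepoints}\label{sec-tubes}

This section contains the only motivic computation of the article, theorem
\ref{key}. The field $k$ and the ring $\Lambda$ are arbitrary.

\subsection{The motive of a punctured neighbourhood}

Let $(F,p)$ be a pointed framed scheme.

\begin{defi}
A \textbf{tube} is a smooth $F$-scheme $V$ whose fibre $V_p$ is isomorphic to an
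affine space over $k$, of any dimension. Tubes and all $F$-morphisms between
them form a category $\bT(F)$. Each tube is framed by $V\to F\to\Af^r$, and we
define
\[
\mathrm{N}(F)=\colim_{V\in\bT(F)^{\mathrm{op}}}h(V^*)
\ \in\ \CAlg(\DA(k,\Lambda)).
\]
\end{defi}

The category $\bT(F)$ is essentially small. It has the final object $F$ and the
products $V\times_FV'$. Its opposite is therefore sifted, and in particular
weakly contractible. So the colimit can be computed in $\DA(k,\Lambda)$
\cite[Corollary 3.2.3.2]{HA}.

\begin{thm}\label{key}
The composite $h(\Gm^r)\xrightarrow{t^*}h(F^*)\to\mathrm{N}(F)$ is an
equivalence.
\end{thm}

\begin{proof}
\emph{Step 1: reduction to affine space.} Let $e\colon F'\to F$ be \'etale, with
$e^{-1}(p)$ a single rational point, and frame $F'$ by $t\circ e$. Composition
with $e$ is a functor $\bT(F')\to\bT(F)$, left adjoint to base change. Its
opposite is a right adjoint, hence cofinal, and it does not change the scheme
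$V^*\to\Gm^r$. The theorem for $F$ is thus equivalent to the theorem for $F'$.

Now complete $t_1,\dots,t_r$ to coordinates $t_1,\dots,t_n$ vanishing at $p$. On
a small open neighbourhood of $p$ they give an \'etale map to $\Af^n$ whose
fibre over the origin is $p$. Applying the previous paragraph twice, we may
assume that $F=\Af^n$ and that $p$ is the origin.

\emph{Step 2: reduction to linear subspaces.} Let
$L=L_1\times\dots\times L_n\subset\Af^n$, where each $L_i$ is $\{0\}$, $\Gm$ or
$\Af^1$. For a tube $V$, let $V_L$ be the inverse image of $L$ and put
\[
G_L(V)=\cofib\big(h(L)\to h(V_L)\big).
\]
We claim that $\colim_VG_L(V)=0$ for all $L$. By homotopy invariance, the case
$L=\Gm^r\times\Af^{n-r}$ is the theorem.

If $L_i=\Gm$, let $L'$ and $L''$ be obtained by replacing this factor with
$\Af^1$ and with $\{0\}$. Purity for the $i$-th coordinate gives a fibre
sequence of functors
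\[
G_{L''}(-1)[-2]\longrightarrow G_{L'}\longrightarrow G_L .
\]
By induction on the number of factors $\Gm$, we may assume that $L$ is a linear
subspace.

\emph{Step 3: scaling.} Now $h(L)=\Lambda$, so
$G_L(V)=\cofib(\Lambda\to h(V_L))$. This is functorial for all morphisms of the
$k$-scheme $V_L$, whether or not they lie over $L$. For a tube
$\varphi\colon V\to\Af^n$ put
\[
V^+=\{(s,z,w)\in\Af^1\times\Af^n\times V\ :\ \varphi(w)=sz\},
\]
and map it to $\Af^n$ by $z$. It is smooth over $\Af^1\times\Af^n$ by base
change, and its fibre over $z=0$ is $\Af^1\times V_p$. So $V^+$ is a tube. The
loci $s=1$ and $s=0$ give morphisms of tubes
\[
i_1\colon V\to V^+,\qquad i_0\colon\Af^n\times V_p\to V^+ .
\]
Since $L$ is stable under scaling, $q(s,z,w)=w$ defines a morphism of
$k$-schemes $q\colon V^+_L\to V_L$, and $q\circ i_1=\mathrm{id}$ on $V_L$. All of
this is functorial in $V$.

Let $c_V\colon G_L(V)\to K$ be the universal cocone. As natural transformations
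from $G_L$ to the constant functor $K$, we have
\[
c_V\ \simeq\ c_V\circ i_1^*\circ q^*\ \simeq\ c_{V^+}\circ q^*
\ \simeq\ c_{\Af^n\times V_p}\circ i_0^*\circ q^* .
\]
The last one factors through the functor $V\mapsto G_L(\Af^n\times V_p)$. This
functor is zero, because $L\times V_p$ is an affine space. The universal cocone
is thus null, and $K=0$.
\end{proof}

\subsection{Motivic tangential basepoints}

\begin{defi}\label{aug}
Let $\bx$ be a tangential basepoint of $(X,D)$, and let $(F,p)$ be given by
lemma \ref{frames}. The \textbf{motivic augmentation} $\varepsilon_\bx$ is the
composite
\[
h(U)\xrightarrow{\ \pi^*\ }h(F^*)\longrightarrow\mathrm{N}(F)
\xleftarrow{\ \sim\ }h(\Gm^r)\xrightarrow{\ 1^*\ }\Lambda ,
\]
where $1=(1,\dots,1)\in\Gm^r(k)$.
\end{defi}

\begin{prop}\label{functorial}
The augmented algebra $(h(U),\varepsilon_\bx)$ is a contravariant functor of
$(X,D,\bx)$. If $x\in U(k)$, then $\varepsilon_\bx\simeq x^*$.
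\end{prop}

\begin{proof}
Tubes are stable under base change along morphisms of pointed framed schemes.
They therefore form a fibred category over pointed framed schemes, and
$V\mapsto h(V^*)$ is a contravariant functor on its total category. The left Kan
extension of this functor to the base is computed fibre by fibre
\cite[Proposition 4.3.3.10]{HTT}, so it is $F\mapsto\mathrm{N}(F)$. The four
arrows of definition \ref{aug} are then natural transformations; for the last
one, note that monomial maps fix $1$.

If $x\in U(k)$, then $r=0$, $F=U$ and $\mathrm{N}(F)\simeq\Lambda$ has a unique
augmentation. It is the one given by the maps $h(V)\to h(V_p)\simeq\Lambda$,
which for $V=U$ is $x^*$.
\end{proof}

\section{The motivic fundamental groupoid}\label{sec-groupoid}

With the augmentations in hand, the path spaces are defined as for ordinary
basepoints. Their structure is read off from the functors they corepresent.

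\subsection{The motivic pointed path space}

\begin{defi}
The \textbf{motivic pointed path space} from $\bx$ to $\by$ is the algebra
\[
\Pm{\bx}{\by}=\Baar{\varepsilon_\bx}{\varepsilon_\by}\,h(U)
=\Lambda\otimes_{h(U)}\Lambda .
\]
By proposition \ref{functorial} it is a contravariant functor of
$(X,D,\bx,\by)$.
\end{defi}

\begin{thm}\label{groupoid}
The algebras $\Pm{\bx}{\by}$ form a homotopy Hopf algebroid. That is, there are
maps of algebras
\[
\Pm{\bx}{\bz}\to\Pm{\by}{\bz}\otimes\Pm{\bx}{\by},\qquad
\Pm{\bx}{\bx}\to\Lambda,\qquad
\Pm{\bx}{\by}\to\Pm{\by}{\bx},
\]
satisfying the coassociativity, counit and coinverse axioms in the homotopy
category. Moreover, $\Pm{\bx}{\bx}$ is a bialgebra in the $\infty$-categorical
sense.
\end{thm}

\begin{proof}
For any algebra $B$, each $\varepsilon_\bx$ gives a point of $\Map(h(U),B)$. By
the universal property of a pushout, $\Map(\Pm{\bx}{\by},B)$ is the space of
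paths in $\Map(h(U),B)$ from $\varepsilon_\bx$ to $\varepsilon_\by$. Hence the
sets $\pi_0\Map(\Pm{\bx}{\by},B)$ are the morphisms of a groupoid, functorially
in $B$. The tensor product is the coproduct of algebras, so the Yoneda lemma in
the homotopy category of algebras gives the three maps and their axioms.
Finally, $\Pm{\bx}{\bx}$ is a loop object in the opposite of the
$\infty$-category of algebras, and therefore a group object there
\cite[Proposition 6.1.2.11]{HTT}.
\end{proof}

\section{Realizations}\label{sec-real}

We first give a criterion which computes the image of $\varepsilon_\bx$ under an
arbitrary realization functor. We then verify it for Betti and de Rham
cohomology together, and deduce the remaining parts of the main theorem.

\subsection{Realization functors and specializations}

Let $\mathrm{R}\colon\DA(k,\Lambda)\to\mathcal{D}$ be a colimit preserving
symmetric monoidal functor to a presentably symmetric monoidal
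$\infty$-category, and put $h_\mathrm{R}=\mathrm{R}\circ h$. Such a functor
preserves colimits of algebras, and in particular bar constructions.

\begin{defi}
A \textbf{specialization} for $\mathrm{R}$ consists of two data:
\begin{itemize}
\item maps of algebras
$\mathrm{sp}_V\colon h_\mathrm{R}(V^*)\to h_\mathrm{R}(V_0)$, natural in the
framed scheme $V$;
\item homotopies $\nu$ between the augmentations $\mathrm{sp}_{\Af^r}$ and $1^*$
of $h_\mathrm{R}(\Gm^r)$, natural for morphisms of the framed schemes $\Af^r$.
\end{itemize}
\end{defi}

\begin{lem}\label{recognition}
A specialization determines a homotopy, natural in $(X,D,\bx)$, between
$\mathrm{R}(\varepsilon_\bx)$ and the composite
\[
h_\mathrm{R}(U)\xrightarrow{\ \pi^*\ }h_\mathrm{R}(F^*)
\xrightarrow{\ \mathrm{sp}_F\ }h_\mathrm{R}(F_0)\xrightarrow{\ p^*\ }\mathbf{1}.
\]
\end{lem}

\begin{proof}
The maps
$h_\mathrm{R}(V^*)\to h_\mathrm{R}(V_0)\to h_\mathrm{R}(V_p)\simeq\mathbf{1}$
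are natural in the tube $V$. Since $\mathrm{R}$ preserves colimits, they define
an augmentation $\phi$ of $\mathrm{R}(\mathrm{N}(F))$. Its restriction to
$h_\mathrm{R}(F^*)$ is $p^*\circ\mathrm{sp}_F$. By naturality of $\mathrm{sp}$
for $t\colon F\to\Af^r$, its restriction to $h_\mathrm{R}(\Gm^r)$ is
$\mathrm{sp}_{\Af^r}$, which $\nu$ identifies with $1^*$. By theorem \ref{key},
this identifies $\phi$ with the augmentation of $\mathrm{R}(\mathrm{N}(F))$ used
in definition \ref{aug}. Every step is natural in $(F,p)$.
\end{proof}

From now on $k$ has characteristic $0$. We recall the properties of the
classical realizations; see \cite{Ay10,CD}, and \cite[Corollary 2.39]{Ro},
\cite[Theorem 3.7]{Dr} for their $\infty$-categorical form. The functor
$\RdR\colon\DA(k,k)\to\Mod_k$ and, for $k\subset\C$, the functor
$\RB\colon\DA(k,\Q)\to\Mod_\Q$ are symmetric monoidal and preserve colimits.
Motives of smooth schemes are dualizable \cite{Ri}. Hence extension of
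coefficients commutes with $h$, and so with all our constructions, and there are
natural equivalences of algebras
\[
\RB h(Y)\simeq C^*(Y(\C)),\qquad\RdR h(Y)\simeq\RG(Y,\Omega_Y).
\]
Here $C^*(M)$ stands for $\RG(M,\Q)$. Finally, there is a symmetric monoidal
equivalence $\RB\otimes_\Q\C\simeq\RdR\otimes_k\C$, which on the algebras $h(Y)$
is Grothendieck's comparison isomorphism.

For $k\subset\C$ we assemble the two functors and their comparison into a single
realization
\begin{equation}\label{triple}
\mathrm{R}\colon\DA(k,\Q)\longrightarrow\Mod_\Q\times_{\Mod_\C}\Mod_k .
\end{equation}

\subsection{The realizations of a tangential basepoint}

Let $M$ be a manifold with corners. Following \cite{DPP}, let $\cA_M$ be the
sheaf on $M$ of those complex differential forms on the interior which are
locally polynomials in $\log\rho_i$ and $d\rho_i/\rho_i$, with smooth forms on
$M$ as coefficients. Here the $\rho_i$ are the coordinates defining the
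boundary. The next lemma is in \cite[\S\S5--6]{DPP}; we include its short proof.

\begin{lem}\label{forms}
\leavevmode
\begin{enumerate}
\item For a boundary coordinate $\rho$, the substitution $\rho=0$,
$\log\rho=0$, $d\rho/\rho=0$ is a well defined map of differential graded
algebras to the logarithmic forms on the face $\{\rho=0\}$.
\item The complex $\cA_M$ is a fine resolution of the constant sheaf $\C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) At an interior point of the face, the restriction of a form to the slice
$\rho=\delta$ is a polynomial in $\log\delta$ plus a term tending to $0$ with
$\delta$. This polynomial is unique, and the substitution gives its constant
term. Compatibility with products and with $d$ is checked on generators.

(2) For $g$ smooth, the form $(c+\rho g(\rho))\log^j\!\rho\;d\rho/\rho$ has the
primitive
\[
\frac{c\,\log^{j+1}\rho}{j+1}
+\rho\int_0^1g(\rho u)(\log\rho+\log u)^j\,du .
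\]
It is a logarithmic function with constant term $0$, and it depends smoothly on
parameters. On a product chart, this integration in $\rho$ is a homotopy between
the identity and the map (1) followed by pullback from the face. Induction on
the number of boundary coordinates reduces us to the usual Poincar\'e lemma. The
sheaf is fine because it is a module over the smooth functions.
\end{proof}

Let $k\subset\C$ and let $(Y,E)$ be a pair. Its Kato--Nakayama space $Y^\KN$
\cite{KN} is the real oriented blow-up of $Y(\C)$ along the components of $E$:
each local equation $z_i$ is replaced by polar coordinates
$(|z_i|,\arg z_i)\in[0,\infty)\times S^1$. It is a manifold with corners, with
interior $(Y\setminus E)(\C)$. Since $dz_i/z_i=d\log|z_i|+\sqrt{-1}\,d\arg z_i$,
there is a diagram of spaces with sheaves of differential graded algebras
\begin{equation}\label{spaces}
(Y^\KN,\Q)\longleftarrow(Y^\KN,\cA)\longrightarrow(Y,\Omega_Y(\log E)),
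\end{equation}
functorial in the pair. Derived global sections give
\begin{equation}\label{model}
C^*(Y^\KN)\otimes_\Q\C\longrightarrow\cA(Y^\KN)\longleftarrow
\RG(Y,\Omega_Y(\log E))\otimes_k\C .
\end{equation}
For $E=\emptyset$ this is the definition of Grothendieck's isomorphism. In
general, restriction to $Y\setminus E$ is an equivalence on each of the three
terms. For the first, a manifold with corners is homotopy equivalent to its
interior. For the second, use lemma \ref{forms}. For the third, this is
Deligne's theorem on logarithmic de Rham complexes, valid over any field of
characteristic $0$ (see \cite[II.3]{De70} and \cite[V.4.2]{Og}). So
\eqref{model} computes $h_\mathrm{R}(Y\setminus E)$ for the functor
\eqref{triple}, functorially in the pair.

A tangential basepoint $\bx$ defines compatible augmentations of the three terms
for $(X,D)$. They are the augmentations used in \cite{TD}, and we denote all of
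them by $\bx$.
\begin{itemize}
\item On $C^*(X^\KN)$, evaluate at the point $\tilde x$ above $x$ where
$\arg z_i=\arg v_i$.
\item On $\cA(X^\KN)$, evaluate smooth functions at $\tilde x$, send $\log|z_i|$
to $\log|v_i|$, and send forms of positive degree to $0$.
\item On $\Omega_X(\log D)$, evaluate functions at $x$ and send forms of
positive degree to $0$.
\end{itemize}

\begin{prop}\label{explicit}
For $k\subset\C$, the image of $\varepsilon_\bx$ under \eqref{triple} is
naturally homotopic to this triple of augmentations. For any $k$ of
characteristic $0$, the augmentation $\RdR(\varepsilon_\bx)$ is naturally
homotopic to the third one.
\end{prop}

\begin{proof}
We construct a specialization for \eqref{triple}.

\emph{The maps $\mathrm{sp}$.} Let $V$ be a framed scheme, and let
$\iota\colon V_0(\C)\to V^\KN$ be the locus where $|t_i|=0$ and $\arg t_i=0$ for
all $i$. On constant sheaves, restrict along $\iota$. On $\cA$, restrict smooth
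forms along $\iota$ and send $\log|t_i|$ and $d\log|t_i|$ to $0$; this is well
defined by lemma \ref{forms}. On algebraic forms, use the projection
$\Omega_V(\log)\to\Omega_{V/\Af^r}\to\Omega_{V_0}$, which restricts regular
forms and sends $dt_i/t_i$ to $0$. These rules agree on generators. They thus
give a strictly commutative map from the diagram \eqref{spaces} of $V_0$ to that
of $V$, natural in $V$. We let $\mathrm{sp}_V$ be the induced map on
\eqref{model}.

\emph{The homotopies $\nu$.} The orthant $O=[0,\infty)^r\subset(\Af^r)^\KN$ is
contractible and contains both $\iota(0)$ and $1$. This gives $\nu$ on the Betti
side. On the de Rham side, the exterior algebra $W$ on the forms $dt_i/t_i$ maps
quasi-isomorphically to $\RG(\Af^r,\Omega(\log))$. The two augmentations are
equal on $W$, and we take for $\nu$ the constant homotopy.

We must match these two homotopies over $\C$. Both augmentations of
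$\cA((\Af^r)^\KN)$ factor through $\cA(O)\simeq\C$, whose space of augmentations
is contractible. The resulting homotopy is the Betti one, by naturality of
$C^*(M)\to\cA(M)$. Now $W$ maps into the subalgebra
\[
\C[\log t_i,\ dt_i/t_i]\subset\cA(O).
\]
This subalgebra is also equivalent to $\C$, and the two augmentations are equal
on it. So our homotopy restricts to the constant one on it, and hence on $W$.
The orthant and the two subalgebras are preserved by monomial maps, so all this
is natural.

By lemma \ref{recognition}, $\mathrm{R}(\varepsilon_\bx)$ is
$p^*\circ\mathrm{sp}_F\circ\pi^*$. By \eqref{zut}, this composite sends
$\arg z_i$ to $\arg v_i$ and $\log|z_i|$ to $\log|v_i|$. It is therefore the
triple described above. The de Rham parts of $\mathrm{sp}$ and $\nu$ are defined
over any field of characteristic $0$, which gives the last assertion.
\end{proof}

\subsection{The Betti realization}

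Let $k\subset\C$. A \textbf{path from $\bx=(x,v)$ to $\by=(y,w)$} is a smooth
path $\gamma\colon[0,1]\to X(\C)$ from $x$ to $y$ which sends $(0,1)$ into
$U(\C)$, and for which $\gamma'(0)$ and $\gamma'(1)$ have normal components $v$
and $-w$. Let $\pi_1(U(\C),\bx,\by)$ be the set of classes of such paths under
smooth homotopies through such paths. Near $s=0$ we have
\begin{equation}\label{hadamard}
z_i(\gamma(s))=s\,g_i(s),\qquad\text{with $g_i$ smooth and }g_i(0)=v_i ,
\end{equation}
and similarly in the variable $1-s$ near $s=1$. So $\gamma$ lifts to a smooth
path in $X^\KN$ from $\tilde x$ to $\tilde y$, and homotopies lift in the same
way.

\begin{lem}\label{paths}
Lifting is a bijection
$\pi_1(U(\C),\bx,\by)\to\pi_1(X^\KN,\tilde x,\tilde y)$.
\end{lem}

\begin{proof}
In coordinates centred at $x$, put $\alpha(s)=(sv_1,\dots,sv_r,0,\dots,0)$, and
define $\beta$ likewise at $y$. For small $\delta>0$, attaching the segments
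$\alpha|_{[0,\delta]}$ and $\beta|_{[0,\delta]}$ and smoothing gives the first
of the maps
\[
\pi_1(U(\C),\alpha(\delta),\beta(\delta))\longrightarrow\pi_1(U(\C),\bx,\by)
\longrightarrow\pi_1(X^\KN,\tilde x,\tilde y).
\]
The composite is bijective, because $U(\C)\subset X^\KN$ is a homotopy
equivalence. It remains to see that the first map is onto, and its image does
not depend on $\delta$. Given $\gamma$, interpolate linearly between $\gamma(s)$
and $\alpha(s)$, with a cut-off function supported close to $s=0$. The functions
$g_i$ of \eqref{hadamard} stay close to $v_i$, so this homotopy avoids $D$ for
$s>0$ and preserves the normal vector. After doing the same at $s=1$, the path
begins along $\alpha$ and ends along $\beta$, as required.
\end{proof}

Tangential paths are composed by cutting them at $\alpha(\delta)$ and joining
the pieces, which corresponds to composition in $X^\KN$.

We now recall the theorem of Chen and Beilinson for ordinary basepoints
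(\cite[Theorem 2.6.1]{Ch}, \cite[Proposition 3.4]{DG}, \cite[\S3.6]{BGF}). Let
$M$ be a manifold with corners having the homotopy type of a finite complex, let
$a,b\in M$, and let $I$ denote the augmentation ideal of the group algebra of
$\pi_1(M,a)$. There is an isomorphism of algebras, natural in $(M,a,b)$,
\begin{equation}\label{beilinson}
\mathrm{H}^0\big(\Baar{a}{b}\,C^*(M)\big)\simeq
\colim_n\big(\Q[\pi_1(M,a,b)]/I^{n+1}\big)^\vee
=\cO\big(\pi_1^{\mathrm{un}}(M,a,b)\big).
\end{equation}
Only the component of $a$ matters, and both sides vanish if it does not contain
$b$. By naturality, the value of a class on a path $\gamma\colon[0,1]\to M$ is
its image under
\begin{equation}\label{evaluation}
\gamma^*\colon\Baar{a}{b}\,C^*(M)\longrightarrow
\Baar{0}{1}\,C^*([0,1])\simeq\Q .
\end{equation}

\begin{thm}\label{betti}
There is a natural isomorphism of algebras, compatible with the groupoid
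structures,
\[
\mathrm{H}^0(\RB\,\Pm{\bx}{\by})\simeq
\cO\big(\pi_1^{\mathrm{un}}(U(\C),\bx,\by)\big).
\]
\end{thm}

\begin{proof}
By proposition \ref{explicit}, $\RB\,\Pm{\bx}{\by}$ is
$\Baar{\tilde x}{\tilde y}\,C^*(X^\KN)$. Apply \eqref{beilinson} and lemma
\ref{paths}.

The bar construction has no cohomology in negative degrees, as one sees on the
normalized bar complex of a connected model of the cochains. So the Hopf
algebroid structure passes to $\mathrm{H}^0$. In the description used to prove
theorem \ref{groupoid}, the map \eqref{evaluation} corresponds to the path of
augmentations traced by $\gamma$. Hence composition, inversion and constant
paths correspond on the two sides. This suffices, since a function on a product
of prounipotent path torsors is determined by its values on tuples of paths.
\end{proof}

\subsection{The de Rham realization}

\begin{thm}\label{derham}
For $k$ of characteristic $0$, there is a natural equivalence of algebras,
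compatible with the groupoid structures,
\[
\RdR\,\Pm{\bx}{\by}\simeq\Baar{\bx}{\by}\,\RG\big(X,\Omega_X(\log D)\big).
\]
For $k\subset\C$, the comparison isomorphism of $\Pm{\bx}{\by}$ is obtained by
applying $\Baar{\bx}{\by}$ to the diagram \eqref{model} of $(X,D)$.
\end{thm}

\begin{proof}
The functors $\RdR$ and \eqref{triple} preserve bar constructions, and
proposition \ref{explicit} identifies the augmentations.
\end{proof}

All these identifications come from equivalences of algebras with two
augmentations. They therefore respect the length filtration of the bar
construction.

\subsection{Periods of the motivic fundamental groupoid}

Let $k\subset\C$. We represent the bar construction of a differential graded
algebra by the usual bar complex. It is spanned by words
$[\omega_1|\cdots|\omega_n]$, of degree $\sum_i(\deg\omega_i-1)$.

\subsubsection{Regularized iterated integration}

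Let $\cL=\cA([0,1])$. It has two augmentations $\reg_0$ and $\reg_1$, the
constant terms in the coordinates $s$ and $1-s$. For
$\eta_1,\dots,\eta_n\in\cL^1$ and $0<a<b<1$, put
\[
J(a,b)=\int_{b\geq s_1\geq\dots\geq s_n\geq a}\eta_1(s_1)\cdots\eta_n(s_n).
\]
Every element of $\cL^1$ has a primitive in $\cL^0$. By induction on $n$,
$J(a,b)$ is therefore a finite sum of products $f(a)g(b)$ with $f,g\in\cL^0$. In
particular, $J(\delta,1-\delta)$ is a polynomial in $\log\delta$ with
coefficients smooth at $\delta=0$.

\begin{defi}\label{regint}
The \textbf{regularized iterated integral} $\int\eta_1\cdots\eta_n$ is the
constant term of $J(\delta,1-\delta)$ at $\delta=0$. It equals $1$ for $n=0$. If
$\gamma$ is a path from $\bx$ to $\by$ and
$\omega_1,\dots,\omega_n\in\cA^1(X^\KN)$, we put
\[
\int_\gamma\omega_1\cdots\omega_n=\int\gamma^*\omega_1\cdots\gamma^*\omega_n .
\]
\end{defi}

This makes sense because, by \eqref{hadamard},
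$\gamma^*\log|z_i|=\log s+\log|g_i(s)|$. The same formula shows that
$\gamma^*\colon\cA(X^\KN)\to\cL$ satisfies $\reg_0\circ\gamma^*=\bx$ and
$\reg_1\circ\gamma^*=\by$.

\begin{lem}\label{interval}
Regularized iterated integration is the unique linear form on the degree zero
part of $\Baar{\reg_0}{\reg_1}\cL$ which vanishes on coboundaries and sends the
empty word to $1$.
\end{lem}

\begin{proof}
Since $\cL\simeq\C$, the $\mathrm{H}^0$ of the bar complex is a line spanned by
the empty word. The complex has no terms of positive degree, so such a linear
form exists and is unique.

The words of degree $0$ consist of $1$-forms. Those of degree $-1$ contain
exactly one function $f$, say in position $i$. Vanishing on their differentials
means that
\begin{equation}\label{stokes}
\int\cdots\eta_{i-1}\,(df)\,\eta_{i+1}\cdots
=\int\cdots(f\eta_{i-1})\,\eta_{i+1}\cdots
-\int\cdots\eta_{i-1}\,(f\eta_{i+1})\cdots .
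\end{equation}
Here the first term on the right is read as $\reg_1(f)\int\eta_2\cdots\eta_n$ if
$i=1$, and the second as $\reg_0(f)\int\eta_1\cdots\eta_{n-1}$ if $i=n$. For the
integrals over $[\delta,1-\delta]$, the same identity holds with $f(1-\delta)$
and $f(\delta)$ in place of $\reg_1(f)$ and $\reg_0(f)$, by integrating in the
variable $s_i$. Taking constant terms is a ring homomorphism, and \eqref{stokes}
follows.
\end{proof}

\begin{rem}
Definition \ref{regint} is the classical regularization of \cite[\S3.8]{BGF}. In
\cite{TD} the iterated integral is written as a regularized integral, in the
sense of \cite{DPP}, over the simplex $1\geq s_1\geq\dots\geq s_n\geq0$, with
unit normal vectors along the faces $s_n=0$ and $s_1=1$. By \cite[\S7]{DPP},
such an integral is the constant term of the integral over a truncated simplex.
No truncation is needed along the faces $s_i=s_{i+1}$, which are not poles of
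the integrand. The two definitions thus give the same number. The truncated form
also applies directly to integrands such as $ds_1/s_1\wedge ds_2/s_2$, which
become logarithmic only after a corner of the simplex is blown up. No choice is
hidden in this: \eqref{stokes} is Stokes' formula on the simplex, and by lemma
\ref{interval} it determines all the values.
\end{rem}

\subsubsection{The period pairing}

By theorem \ref{derham} we have
\[
\mathrm{H}^0(\RdR\,\Pm{\bx}{\by})\otimes_k\C\simeq
\mathrm{H}^0\big(\Baar{\bx}{\by}\,\cA(X^\KN)\big).
\]
This map sends a cocycle made of words in global algebraic logarithmic forms to
the same words, viewed in $\cA(X^\KN)$.

\begin{thm}\label{periods}
Every class in $\mathrm{H}^0(\Baar{\bx}{\by}\,\cA(X^\KN))$ is represented by a
linear combination of words in $1$-forms. The comparison isomorphism
\[
\mathrm{H}^0(\RdR\,\Pm{\bx}{\by})\otimes_k\C\simeq
\cO\big(\pi_1^{\mathrm{un}}(U(\C),\bx,\by)\big)\otimes_\Q\C
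\]
is induced by the pairing
\[
\gamma\otimes[\omega_1|\cdots|\omega_n]\longmapsto
\int_\gamma\omega_1\cdots\omega_n .
\]
\end{thm}

\begin{proof}
We may assume that $X^\KN$ is connected. Write $\cA=\cA(X^\KN)$, and choose a
complement $S$ of $d\cA^0$ in $\cA^1$. The subalgebra
$\C\oplus S\oplus\cA^{\geq2}$ is quasi-isomorphic to $\cA$. Its normalized bar
complex is spanned by words whose letters have positive degree, and in degree
$0$ these are words in $S$. This proves the first assertion.

Let $\gamma$ be a path from $\bx$ to $\by$. We have a commutative square of
algebras with two augmentations, whose horizontal maps are equivalences:
\[
\begin{array}{ccc}
C^*(X^\KN)\otimes\C&\longrightarrow&\cA(X^\KN)\\[2pt]
{\scriptstyle\gamma^*}\big\downarrow&&\big\downarrow{\scriptstyle\gamma^*}\\[2pt]
C^*([0,1])\otimes\C&\longrightarrow&\cL .
\end{array}
\]
Apply the bar construction and take $\mathrm{H}^0$. By theorem \ref{derham}, the
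top arrow becomes the comparison isomorphism. By \eqref{evaluation}, the left
arrow becomes evaluation at $\gamma$. The bottom arrow becomes the isomorphism
$\C\to\mathrm{H}^0(\Baar{\reg_0}{\reg_1}\cL)$ sending $1$ to the empty word. Its
inverse is regularized iterated integration, by lemma \ref{interval}. The
commutativity of the square is then the stated formula.
\end{proof}

This completes the proof of the main theorem.

\end{document}
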